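\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Projections of planar Mandelbrot measures]{Projections of planar Mandelbrot measures:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the projection of a planar Mandelbrot measure on a coordinate axis. We give short proofs of the theorems of Barral and Feng on the absolute continuity, the dimension, the $L^q$-spectrum and the multifractal analysis of $\rho$. A single first moment estimate gives the dimension of $\rho$, its absolute continuity and the dimension of the fibre measures. The multifractal analysis follows from the dimension formula by an argument common to all phases. One clause of the original multifractal theorem is false: we show that the formalism fails at every exponent lying strictly inside a jump of the derivative of the $L^q$-spectrum. We prove it at all other exponents of the original range.
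\end{abstract}

\maketitle

\section{Introduction}

Divide the unit square into $m^2$ equal squares, give them random weights $W_{i,j}\ge0$ of total mean $1$, and repeat independently in each square, multiplying the weights. The limit $\mu$ is a Mandelbrot measure \cite{Ma}. It is non-degenerate when $D=-\sum_{i,j}\E(W_{i,j}\log_mW_{i,j})$ is positive, and its dimension is then $D$ \cite{KP}.

Let $\rho=\pi_*\mu$ be the projection of $\mu$ on the horizontal axis. This direction is exceptional, because the squares of a column overlap exactly. Dekking and Grimmett \cite{DG} and Falconer \cite{Fa} found the dimension of the support of $\rho$. Falconer and Jin \cite{FJ} proved exact dimensionality and dimension conservation for projections of cascades. Barral and Feng \cite{BF} then compared $\rho$ with the Bernoulli measure $\nu=\E\rho$. They showed that $\dim\rho=\min(D,\dim\nu)$, and that $\rho\ll\nu$ exactly when $D>\dim\nu$. Their main theorem computes the $L^q$-spectrum $\tau$ of $\rho$ on an interval $[0,\widetilde q_c)$. It also states that, for $\alpha\in(\tau'(\widetilde q_c-),\tau'(0+)]$, the set where $\rho$ has local dimension $\alpha$ has the Hausdorff dimension predicted by the Legendre transform of $\tau$. Such projections have since been used in the study of random self-affine sponges \cite{BF2,BB}, and Barral and Jin \cite{BJ} have obtained absolute continuity results for them by size-biasing.

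In this paper we reprove the three theorems of \cite{BF}, with one necessary exception. The statement about local dimensions is false when $\tau'(q+)<\alpha<\tau'(q-)$ for some $q$, and we prove that it fails at every such $\alpha$.

The proofs rest on three observations.

First, the mass of a thin rectangle around a $\mu$-typical point has an explicit bound in conditional expectation (Lemma~\ref{spine}). This bound yields the dimension of $\rho$, its absolute continuity, and the dimension of the fibre measures.

Second, relative entropy decreases under projection. Applied to $\mu$ and a second Mandelbrot measure $\mu'$, this bounds the local dimension of $\rho$ at $\pi_*\mu'$-typical points (Proposition~\ref{compare}). The first order conditions in the variational formula for $\tau$ are exactly what makes the bound sharp. Thus one argument treats every phase, and it also gives the concavity and differentiability of $\tau$.

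Third, the moments of $\rho$ of any order $q>1$ satisfy a linear recursive inequality, provided one advances by many generations at a time (Proposition~\ref{pos}).

As a result we do not need the convergence, extinction and large deviation theory of branching processes in random environment, the multifractal analysis of $\mu$, the negative moments of its total mass, or the results of \cite{FJ}. All of these are used in \cite{BF}. The induction over products of moments and the case analysis of the minimiser defining $\tau$ also disappear. The only results on cascades that we quote are the classical facts (M1) and (M2) below.

Several ingredients are borrowed. From \cite{BF} come the auxiliary weights \eqref{tilt}, the estimate for $q\le1$ in Section~\ref{lower}, the use of the $L^q$-spectrum to turn a one-sided bound on local dimensions into an equality, and the embedded branching process of Section~\ref{negsec}. The decomposition along a typical branch is that of \cite{WW,Ly,BK}, and \cite{BJ} is the work closest to our use of it. The ergodic argument in Lemma~\ref{cross} goes back to \cite{LPP}. Bounding likelihood ratios through their first moment is a standard device of information theory \cite{AC}. Inequalities of Rosenthal type have been applied to cascades before, for instance in \cite{HQW}.

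As in \cite{BF}, we work on the symbolic space. Section~\ref{prelim} contains the preliminaries, Section~\ref{results} the statements, and Section~\ref{example} an explicit counterexample. Section~\ref{dimsec} treats absolute continuity and dimension. Sections~\ref{var} to~\ref{upper} prove the multifractal theorem. The two moment estimates are proved in Section~\ref{moments}.

\section{Preliminaries}\label{prelim}

Throughout, $m\ge2$, $\log$ is the logarithm in base $m$, and $0^s=0$ for every real $s$. We write $t^{\pm}=\max(\pm t,0)$. The notation $\xi_n\le m^{n\theta+o(n)}$ means $\limsup\frac1n\log\xi_n\le\theta$, and similarly for $\ge$ and $=$.

\subsection{Measures on symbolic spaces}
Let $\Sigma_n=\{0,\dots,m-1\}^n$ and $\Sigma=\{0,\dots,m-1\}^{\mathbb N}$. We view $\Sigma\times\Sigma$ as a sequence space with letters $e=(i,j)$, words $w=(u,v)$ and points $z=(x,y)$. In both spaces $\sigma$ is the shift, $x_{|n}$ is the prefix of length $n$, and a cylinder $[w]$ has diameter $m^{-|w|}$. We abbreviate $\lambda([w])$ to $\lambda(w)$.

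For a finite measure $\lambda\ne0$ set
\begin{gather*}
\tau_{\lambda,n}(q)=-\frac1n\log\sum_{|w|=n}\lambda(w)^q,\qquad \tau_\lambda=\liminf_{n\to\infty}\tau_{\lambda,n},\\
E(\lambda,\alpha)=\{x:\ \lambda(x_{|n})=m^{-n\alpha+o(n)}\}.
\end{gather*}
The functions $\tau_{\lambda,n}$ and $\tau_\lambda$ are concave. With $\dim_H\emptyset=-\infty$, one always has (see \cite{LN})
\begin{equation}\label{general}
\dim_HE(\lambda,\alpha)\le\tau_\lambda^*(\alpha):=\inf_{q\in\mathbb R}\,(q\alpha-\tau_\lambda(q)).
\end{equation}
The \emph{multifractal formalism holds at $\alpha$} if this is an equality. The measure $\lambda$ is \emph{exact dimensional with dimension $d$} if it is carried by $E(\lambda,d)$. In that case every set of positive measure has Hausdorff dimension at least $d$.

\begin{lem}\label{first}
If $\xi_n\ge0$ are measurable functions on a measure space and $\int\xi_n\le m^{n\theta+o(n)}$, then $\xi_n\le m^{n\theta+o(n)}$ almost everywhere.
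\end{lem}
\begin{proof}
For each $\varepsilon>0$, a tail of $\sum_nm^{-n(\theta+\varepsilon)}\xi_n$ has finite integral.
\end{proof}

\subsection{Mandelbrot measures}
A \emph{weight} is a non-negative random vector $W=(W_e)_{e\in\Sigma_1\times\Sigma_1}$ such that
$$\sum_e\E W_e=1,\qquad D:=-\sum_e\E(W_e\log W_e)>0.$$
Its entries may be dependent. Since $D>0$ and there are finitely many entries, the sum $\|W\|=\sum_eW_e$ satisfies $\E(\|W\|\log^+\|W\|)<\infty$.

Let $\omega=(W(w))_w$ be a family of independent copies of $W$ indexed by the words, and let $\PP$ be its law. Put $\F_n=\sigma(W(w):|w|<n)$, $\omega^w=(W(ww'))_{w'}$, and
$$Q(w)=\prod_{k=1}^{|w|}W_{w_k}(w_{|k-1}),\qquad Y=\lim_{n\to\infty}\sum_{|w|=n}Q(w).$$
A superscript $w$ on a random object means that it is evaluated at $\omega^w$. The Mandelbrot measure is defined by $\mu(w)=Q(w)Y^w$, so that $\mu(wA)=Q(w)\mu^w(A)$ for Borel sets $A$. We use two classical facts \cite{KP,DL,Ly,Liu}.
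\begin{itemize}
\item[(M1)] $\E Y=1$, and almost surely $Y>0$ if and only if the tree $\{w:Q(w)>0\}$ is infinite.
\item[(M2)] If $q>1$ and $\sum_e\E W_e^q<1$, then $\E Y^q<\infty$.
\end{itemize}

The Peyri\`ere measure is the probability $\QQ(d\omega,dz)=\PP(d\omega)\mu(dz)$. For $|w|=n$ and non-negative $F,G$ with $F$ being $\F_n$-measurable, the independence of $\omega^w$ and $\F_n$ gives
\begin{equation}\label{pey}
\E_\QQ\big(F\,\mathbf 1_{\{z_{|n}=w\}}\,G(\omega^w,\sigma^nz)\big)=\E\big(FQ(w)\big)\,\E_\QQ G.
\end{equation}
The density $Q(w)$ has one factor for each proper prefix of $w$ and involves no other vertex. Hence, under $\QQ$:
\begin{itemize}
\item[(P1)] $(\omega^{z_{|n}},\sigma^nz)$ has law $\QQ$ and is independent of $(\F_n,z_{|n})$.
\item[(P2)] The pairs $(W(z_{|k}),z_{k+1})$, $k\ge0$, are i.i.d., and a function $g$ of such a pair has mean $\E\sum_eW_e\,g(W,e)$.
\item[(P3)] Given the $\sigma$-field $\G$ generated by these pairs, the vectors $W(w)$ with $w$ not a prefix of $z$ are independent copies of $W$.
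\end{itemize}

Let $W'$ be a second weight which is a Borel function of $W$. It defines objects $D',Q',\mu',\QQ',\dots$ on the same probability space. Identity \eqref{pey} holds for $\QQ'$ and $Q'$. So (P1) and (P2) hold for $\QQ'$, the mean in (P2) becoming $\E\sum_eW'_e\,g(W,e)$.

\begin{lem}\label{cross}
Suppose that $W'$ and $W$ have the same zero entries, and that $\chi=-\sum_e\E(W'_e\log W_e)$ converges absolutely. Then $\{\mu'\neq0\}=\{\mu\ne0\}$ almost surely, and $\mu(z_{|n})=m^{-n\chi+o(n)}$ $\QQ'$-almost surely.
\end{lem}
\begin{proof}
The first claim follows from (M1), and it shows that $Y>0$ $\QQ'$-almost surely. By (P1), the variables $Y^{z_{|n}}$ have a common law on $(0,\infty)$ under $\QQ'$. By (P2) and the law of large numbers, $-\frac1n\log\mu(z_{|n})$ therefore tends to $\chi$ in probability. The increments $\log\mu(z_{|k})-\log\mu(z_{|k+1})$ are non-negative, and stationary by (P1). So by Birkhoff's theorem the same sequence converges almost surely in $[0,\infty]$.
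\end{proof}

Taking $W'=W$ shows that $\mu$ is exact dimensional with dimension $D$. In particular it has no atoms.

\section{Main results}\label{results}

Let $\pi(x,y)=x$ and $\rho=\pi_*\mu$, and disintegrate $\mu(dx,dy)=\rho(dx)\mu^x(dy)$. Set
$$a_i(s)=\sum_j\E W_{i,j}^s,\qquad p_i=a_i(1),\qquad I=\{i:p_i>0\}.$$
As in \cite{BF}, we assume $\#I\ge2$. The measure $\nu=\E\rho$ is the Bernoulli measure with probabilities $p_i$, and its dimension is $H=-\sum_{i\in I}p_i\log p_i$. Define
$$\Phi(s,h)=\log\sum_{i\in I}a_i(s)^h,\qquad T(q)=-\Phi(q,1),$$
and note that $\tau_\nu(q)=-\Phi(1,q)$. For $u\in I^n$ and $x\in I^{\mathbb N}$ we shall use
$$\widetilde\rho(u)=\sum_{v\in\Sigma_n}Q(u,v)=\E(\rho(u)\,|\,\F_n),\qquad X_n(x)=\frac{\rho(x_{|n})}{\nu(x_{|n})},$$
together with the branching relation
\begin{equation}\label{branch}
\rho(uu')=\sum_{v\in\Sigma_n}Q(u,v)\,\rho^{(u,v)}(u').
\end{equation}

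\subsection{Absolute continuity and dimension}

\begin{thm}\label{ABS}
The following hold almost surely on $\{\mu\ne0\}$.
\begin{enumerate}
\item Let $D>H$.
\begin{itemize}
\item[(i)] The measure $\rho$ is absolutely continuous with respect to $\nu$.
\item[(ii)] Assume that $T$ is finite near $1$. Then $d\rho/d\nu\in L^s(\nu)$ for all $s>1$ such that $T(s)>0$ and $\sum_{i\in I}p_i^{1-s}a_i(s)<1$. Every $s>1$ close to $1$ satisfies these conditions.
\item[(iii)] Assume in addition that, for some $c\in(0,1)$ and all $i\in I$, the number $M_i=\#\{j:W_{i,j}>cp_i\}$ satisfies $\PP(M_i\ge1)=1$ and $\E M_i>1$. Then $\nu\ll\rho$, and $d\nu/d\rho\in L^s(\rho)$ for some $s>1$.
\end{itemize}
\item Let $D\le H$. Then $\rho\perp\nu$, except in the trivial case where each column $i\in I$ of $W$ almost surely has a single non-zero entry, equal to $p_i$ (and so $\rho=\nu$).
\end{enumerate}
\end{thm}

\begin{thm}\label{DIM}
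Almost surely on $\{\mu\neq0\}$, the measure $\rho$ is exact dimensional with dimension $\min(D,H)$, and for $\rho$-almost every $x$ the measure $\mu^x$ is exact dimensional with dimension $(D-H)^+$.
\end{thm}

These are Theorems 3.1 and 3.2 of \cite{BF}. There, (ii) is restricted to $s\le2$, and the dimensions for $D\le H$ are obtained assuming $T$ finite near $1$.

\subsection{The $L^q$-spectrum and the multifractal formalism}
We now make the assumptions of \cite{BF}:
\begin{itemize}
\item[(A)] There is $q_c\in(1,\infty]$ such that $T$ is finite on a neighbourhood of $[0,q_c)$ and $qT'(q)-T(q)>0$ on $[0,q_c)$. If $q_c<\infty$, then $q_cT'(q_c-)=T(q_c)$.
\end{itemize}
Let $\widetilde q_c=\inf\{q\ge q_c:\tau_\nu(q)\ge T(q)\}$, with $\inf\emptyset=\infty$. The function $T(q)/q$ increases on $(0,q_c)$, and $T>\tau_\nu>0$ on $[q_c,\widetilde q_c)$. Hence, for $1<q<\widetilde q_c$,
\begin{equation}\label{range}
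T(q)>0,\qquad\text{and}\qquad T(q)\le\tau_\nu(q)\ \Longrightarrow\ q<q_c.
\end{equation}
Define
\begin{equation}\label{deftau}
\tau(q)=\begin{cases}-\min\{\Phi(s,h):\ s,h\in[0,1],\ sh=q\}&\text{if }0\le q\le1,\\ \min(T(q),\tau_\nu(q))&\text{if }1<q<\widetilde q_c.\end{cases}
\end{equation}
This is the function of \cite{BF}, written with $h=q/s$. Since $\Phi(s,0)=\Phi(0,0)$, we have $\tau(0)=-\min_{0\le h\le1}\Phi(0,h)$.

\begin{thm}\label{MA}
Assume {\rm(A)}. The function $\tau$ is concave. It is differentiable on $[0,\widetilde q_c)$, except at those $q>1$ where $T(q)=\tau_\nu(q)$ and $T'(q)\ne\tau_\nu'(q)$.
\begin{enumerate}
\item Almost surely on $\{\mu\ne0\}$, $\tau_{\rho,n}(q)\to\tau(q)$ for all $q\in[0,\widetilde q_c)$. If $q_c<\infty$ and $\tau_\nu(q_c)\ge T(q_c)$, then also $\tau_{\rho,n}(q)\to qT'(q_c-)$ for all $q\ge q_c$.
\item Let $\alpha=\tau'(0+)$, or let $\alpha\in\{\tau'(q+),\tau'(q-)\}$ with $0<q<\widetilde q_c$. Almost surely on $\{\mu\ne0\}$, $\dim_HE(\rho,\alpha)=\tau_\rho^*(\alpha)$.
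\item Let $\tau'(q+)<\alpha<\tau'(q-)$ with $0<q<\widetilde q_c$. Almost surely on $\{\mu\ne0\}$, $\dim_HE(\rho,\alpha)<\tau_\rho^*(\alpha)$.
\end{enumerate}
\end{thm}

\begin{rem}
By concavity, (2) and (3) together cover $(\tau'(\widetilde q_c-),\tau'(0+)]$. Theorem 3.6 of \cite{BF} asserts equality on the whole of this interval, so (2) is all of that assertion that is true.
\end{rem}

\begin{rem}
The convention in \cite{BF} is $\inf\emptyset=q_c$, and the linear formula in (1) is stated there for $\widetilde q_c=q_c<\infty$. Our convention can only enlarge $[0,\widetilde q_c)$. The condition $\tau_\nu(q_c)\ge T(q_c)$ is necessary for the linear formula, since $\tau_\rho$ is continuous at $q_c$.
\end{rem}

\section{First order phase transitions. A counterexample}\label{example}

For $u\in I^n$ and $i\in I$, relation \eqref{branch} gives
\begin{equation}\label{Delta}
\Delta(u,i):=\rho(ui)-p_i\rho(u)=\sum_{v\in\Sigma_n}Q(u,v)\zeta_v,
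\end{equation}
where $\zeta_v=\rho^{(u,v)}(i)-p_iY^{(u,v)}$. These variables are i.i.d., centred, independent of $\F_n$, and satisfy $|\zeta_v|\le Y^{(u,v)}$. The Marcinkiewicz--Zygmund inequality \cite[\S10.3]{CT} states that $\E|\sum\xi_v|^q\le C_q\E(\sum\xi_v^2)^{q/2}$ for independent centred $\xi_v$ and $q>1$. Let $t=\min(q,2)$. Bounding the $\ell^2$ norm by the $\ell^t$ norm, and using Minkowski's inequality in $L^{q/t}$ and (M2), we get
\begin{equation}\label{MZ}
\E\big(|\Delta(u,i)|^q\,\big|\,\F_n\big)\le C\Big(\sum_vQ(u,v)^t\Big)^{q/t}\qquad\text{if }q>1,\ T(q)>0.
\end{equation}

Now take $W_{i,j}=m^{-8/3}\exp(G_{i,j})$, where the $G_{i,j}$ are independent centred Gaussian variables of variance $\frac43\ln m$. This is a case of \cite[Example 4.2]{BF}. Here
$$T(q)=\tfrac23(q-1)(3-q),\qquad\tau_\nu(q)=q-1,\qquad\widetilde q_c=q_c=\sqrt3.$$
At $q=3/2$ the slope of $\tau$ jumps from $1$ to $2/3$. By Theorem~\ref{MA}(1), $\tau_\rho^*(\alpha)=(3\alpha-1)/2$ on $[2/3,1]$.

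If $x\in E(\rho,\alpha)$ with $\alpha<1$, then $X_n(x)$ is unbounded. Since $X_{n+1}(x)-X_n(x)=m^{n+1}\Delta(x_{|n},x_{n+1})$, we have $|\Delta(x_{|n},x_{n+1})|>n^{-2}m^{-n}$ infinitely often. By \eqref{MZ} with $q=5/4$, for which $T(q)=7/24$, the expected number of pairs $(u,i)\in I^n\times I$ with $|\Delta(u,i)|>n^{-2}m^{-n}$ is $O(n^{5/2}m^{23n/24})$. Covering by the cylinders $[ui]$ gives, almost surely,
$$\dim_HE(\rho,\alpha)\le\tfrac{23}{24}<\tau_\rho^*(\alpha)\qquad\text{for all }\alpha\in(\tfrac{35}{36},1).$$

\begin{rem}
For such exponents, \cite[\S8.3]{BF} uses a cascade that alternates between two weights. The gap appears to be in the proof of Proposition 8.13(2) there. A count of cylinders in a fibre is carried over from one of the two homogeneous cascades to the alternating one, although the fibre can lose cylinders at an exponential rate while the other weight is in use.
\end{rem}

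\section{Proofs of Theorems~\ref{ABS} and~\ref{DIM}}\label{dimsec}

We first state two moment estimates, which are proved in Section~\ref{moments}. In this section they are needed only for Theorem~\ref{ABS}(1)(ii) and (iii).

\begin{pro}\label{pos}
Let $q>1$ with $T(q)>0$. Let $b_i>0$ for $i\in I$, and write $b_u=b_{u_1}\cdots b_{u_n}$. Put $A=\sum_{i\in I}b_ia_i(q)$ and $B=\sum_{i\in I}b_ip_i^q$. If $M>A$ and $M\ge B$, then
$$S_n:=\sum_{u\in I^n}b_u\,\E\rho(u)^q=O(M^n).$$
\end{pro}

\begin{pro}\label{neg}
Under the hypotheses of Theorem~\ref{ABS}(1)(iii), the density $f=d\rho/d\nu$ satisfies $\E\int f^{-\eta}d\nu<\infty$ for some $\eta>0$, and $f>0$ $\PP\otimes\nu$-almost everywhere.
\end{pro}

We recall the martingale differentiation theorem \cite[\S4.3]{Du}. The limit $f=\lim X_n$ exists in $[0,\infty]$ both $\rho$- and $\nu$-almost everywhere. The Lebesgue decomposition of $\rho$ is $f\nu+\rho|_{\{f=\infty\}}$, and $f>0$ $\rho$-almost everywhere. Likewise, for $\rho$-almost every $x$ and every word $v$,
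$$\mu^x(v)=\lim_{n\to\infty}\frac{\mu([x_{|n}]\times[v])}{\rho(x_{|n})}.$$

\subsection{An estimate along a typical branch}
Put $R_k=Q(z_{|k})\|W(z_{|k})\|$. By (P2), the variables $\log^+\|W(z_{|k})\|$ are i.i.d.\ and $\QQ$-integrable, hence are $o(k)$. The law of large numbers and Lemma~\ref{cross} give, $\QQ$-almost surely,
\begin{equation}\label{lln}
R_k\le m^{-kD+o(k)},\quad\nu(x_{|n})=m^{-nH+o(n)},\quad\mu(z_{|n})=m^{-nD+o(n)}.
\end{equation}

\begin{lem}\label{spine}
For $0\le\ell\le n$,
\begin{equation}\label{key}
\E_\QQ\big(\mu([x_{|n}]\times[y_{|\ell}])\,\big|\,\G\big)\le\sum_{k\ge\ell}R_k\,\nu(x_{k+2}\cdots x_n),
\end{equation}
where the word $x_{k+2}\cdots x_n$ is empty if $k+1\ge n$.
\end{lem}
\begin{proof}
The rectangle is contained in $[z_{|\ell}]$. Apart from the point $z$, which has no mass, this cylinder is the union of the cylinders $[z_{|k}e]$ with $k\ge\ell$ and $e\ne z_{k+1}$. The part of $[z_{|k}e]$ lying above $[x_{|n}]$ has mass at most
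$$Q(z_{|k})\,W_e(z_{|k})\,\rho^{z_{|k}e}(x_{k+2}\cdots x_n).$$
The first two factors are $\G$-measurable. By (P3), the measure $\rho^{z_{|k}e}$ has conditional mean $\nu$. Summing over $e$ and $k$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{DIM} and of Theorem~\ref{ABS}(1)(i)}
The estimates in this subsection hold $\QQ$-almost surely.

Let $U_n$ be the right side of \eqref{key} for $\ell=0$. By \eqref{lln},
$$U_n\le m^{o(n)}\Big(\sum_{k<n}m^{-kD-(n-k)H}+m^{-nD}\Big)= m^{-n\min(D,H)+o(n)}.$$
The ratios $\rho(x_{|n})/U_n$ and $\nu(x_{|n})/\rho(x_{|n})$ have $\QQ$-mean at most $1$, so both are at most $m^{o(n)}$ by Lemma~\ref{first}. Also $\rho(x_{|n})\ge\mu(z_{|n})$. Together with \eqref{lln}, these three bounds give
\begin{equation}\label{dimrho}
\rho(x_{|n})=m^{-n\min(D,H)+o(n)}.
\end{equation}

Next, the ratio $\mu(z_{|n})/\big(\rho(x_{|n})\mu^x(y_{|n})\big)$ has integral at most $1$ against $\mu^x(dy)$. By Lemma~\ref{first}, \eqref{lln} and \eqref{dimrho},
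\begin{equation}\label{fibre}
\mu^x(y_{|n})\ge m^{-n(D-H)^++o(n)}.
\end{equation}
As $\mu^x(y_{|n})\le1$, this proves Theorem~\ref{DIM} when $D\le H$.

Let $D>H$. Divide \eqref{key} by $\nu(x_{|n})$ and let $n\to\infty$. Fatou's lemma gives
$$\E_\QQ\big(f(x)\,\mu^x(y_{|\ell})\,\big|\,\G\big)\le\sum_{k\ge\ell}\frac{R_k}{\nu(x_{|k+1})}.$$
By \eqref{lln}, the series converges and its sum is at most $m^{-\ell(D-H)+o(\ell)}$. The case $\ell=0$ shows that $f<\infty$ $\rho$-almost everywhere, that is, $\rho\ll\nu$. Now apply Lemma~\ref{first} to the quotient of $f(x)\mu^x(y_{|\ell})$ by the series. Since $f(x)>0$, we get $\mu^x(y_{|\ell})\le m^{-\ell(D-H)+o(\ell)}$, which is the reverse of \eqref{fibre}.\qed

\subsection{End of the proof of Theorem~\ref{ABS}}
(1)(ii). Apply Proposition~\ref{pos} with $q=s$ and $b_i=p_i^{1-s}$. Then $A<1=B$, so $S_n=\E\int X_n^s\,d\nu$ is bounded. By Fatou's lemma,
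\begin{equation}\label{Ls}
\E\int f^s\,d\nu<\infty.
\end{equation}
The spaces $L^s(\nu)$ are nested, so countably many $s$ suffice. The functions $T(s)$ and $1-\sum_ip_i^{1-s}a_i(s)$ vanish at $1$, with positive derivatives $D$ and $(D-H)\ln m$. Hence every $s>1$ close to $1$ is admissible.

(1)(iii). By Proposition~\ref{neg}, $d\nu/d\rho=1/f$, and $\int f^{-1-\eta}d\rho=\int f^{-\eta}d\nu<\infty$ almost surely.

(2). Under $\QQ$, the sequence $L_n=\log\big(Q(z_{|n})/\nu(x_{|n})\big)$ is a random walk whose steps have mean $H-D\ge0$. Moreover $X_n(x)\ge m^{L_n}Y^{z_{|n}}$.

Suppose that the steps are not almost surely $0$. Then the walk is unbounded above, so the stopping times $n_k=\min\{n:L_n\ge k\}$ are finite. By (P1), the variables $Y^{z_{|n_k}}$ have a common law on $(0,\infty)$. Hence $X_{n_k}(x)\to\infty$ in probability. So $f=\infty$ $\QQ$-almost surely, and $\rho\perp\nu$.

Otherwise $W_{i,j}\in\{0,p_i\}$ almost surely, and $N_i=\#\{j:W_{i,j}>0\}$ has mean $1$ for each $i\in I$. Outside the trivial case, $\PP(N_{i_0}=0)>0$ for some $i_0\in I$. Fix $x\in I^{\mathbb N}$ containing $i_0$ infinitely often. The sequence $Z_n=\#\{v\in\Sigma_n:Q(x_{|n},v)>0\}$ is a non-negative martingale, hence almost surely bounded. When $x_{n+1}=i_0$ we have $\PP(Z_{n+1}=0\,|\,\F_n)\ge\PP(N_{i_0}=0)^{Z_n}$. By the conditional Borel--Cantelli lemma, $Z_n$ eventually vanishes. By Fubini's theorem, $\nu(\operatorname{supp}\rho)=0$ almost surely.\qed

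\section{Proof of Theorem~\ref{MA}: the variational formula}\label{var}

Assume (A), and put $\phi_i=\log a_i$ for $i\in I$. These functions are convex, and smooth near $[0,q_c)$. To a pair $(s,h)\in[0,q_c)\times[0,\infty)$ we attach
\begin{equation}\label{tilt}
p_i'=a_i(s)^hm^{-\Phi(s,h)},\qquad W'_{i,j}=p'_i\,\frac{W_{i,j}^s}{a_i(s)}\qquad(i\in I),
\end{equation}
with $W'_{i,j}=0$ for $i\notin I$. Then $W'$ has the same zero entries as $W$, and $\sum_j\E W'_{i,j}=p'_i$. Let $D'$ and $H'$ be the analogues of $D$ and $H$ for $W'$, let $\chi$ be as in Lemma~\ref{cross}, and set
$$\gamma=D'-H',\qquad d=\min(D',H')=H'-\gamma^-,\qquad\alpha=\chi-\gamma^+.$$
Write $q=sh$. Taking logarithms in \eqref{tilt} gives
\begin{equation}\label{ident}
\chi=-\sum_ip_i'\phi_i'(s),\qquad\gamma=s\chi+\sum_ip'_i\phi_i(s),\qquad H'=\Phi(s,h)+q\chi-h\gamma.
\end{equation}
All these quantities are continuous in $(s,h)$. The last identity can be rewritten as
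\begin{equation}\label{defect}
q\alpha+\Phi(s,h)-d=(h-q)\gamma^++(1-h)\gamma^-.
\end{equation}
For $h=1$, \eqref{ident} and (A) give
\begin{equation}\label{hone}
\chi=T'(s),\qquad D'=sT'(s)-T(s)>0.
\end{equation}

Call $(s,h)$ \emph{optimal for $q$} if $sh=q$, $d>0$ and $d=q\alpha-\tau(q)$. In that case $D'>0$, so $W'$ is a weight.

\begin{lem}\label{optimal}
\begin{enumerate}
\item For $0<q\le1$, every minimising pair in \eqref{deftau} is optimal.
\item Let $1<q<\widetilde q_c$. If $\tau(q)=T(q)$, then $(q,1)$ is optimal and $\alpha=T'(q)$. If $\tau(q)=\tau_\nu(q)$, then $(1,q)$ is optimal and $\alpha=\tau'_\nu(q)$.
\item The function $\tau$ is continuous at $0$. Every limit point of minimising pairs, as $q\downarrow0$, is optimal for $0$.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to check that $\Phi(s,h)=-\tau(q)$ and
\begin{equation}\label{kkt}
(h-q)\gamma^+=(1-h)\gamma^-=0.
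\end{equation}
Indeed, \eqref{defect} then gives $d=q\alpha-\tau(q)$. If $\gamma\ge0$, then $d=H'>0$ because $\#I\ge2$. If $\gamma<0$, then $h=1$ and $d=D'>0$ by \eqref{hone}.

For $q>0$ let $F(h)=\Phi(q/h,h)$. By \eqref{ident}, $F'(h)=\gamma$.

(1) Here $h$ minimises $F$ on $[q,1]$. So $\gamma>0$ forces $h=q$, and $\gamma<0$ forces $h=1$. This is \eqref{kkt}.

(2) The pair considered has $s<q_c$, by \eqref{range}. Each function $h\phi_i(q/h)$ is convex, hence so is $F$. Its maximum on $[1,q]$ is therefore $\max(F(1),F(q))=-\tau(q)$, and it is attained at our pair. Again $\gamma>0$ forces $h=q$, and $\gamma<0$ forces $h=1$. At $(q,1)$ we get $\alpha=\chi=T'(q)$. At $(1,q)$ we get $\alpha=\chi-\gamma=-\sum_ip'_i\log p_i=\tau_\nu'(q)$.

(3) For $0<h\le1$ and $q\le h$ we have $-\tau(q)\le\Phi(q/h,h)$, which tends to $\Phi(0,h)$. Thus $\limsup_{q\downarrow0}(-\tau(q))\le-\tau(0)$. Conversely, a limit point $(s,h)\in[0,1]^2$ of minimising pairs satisfies $sh=0$, so $\Phi(s,h)\ge-\tau(0)$. By compactness, $\tau$ is continuous at $0$ and $\Phi(s,h)=-\tau(0)$. Finally, \eqref{kkt} passes to the limit.
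\end{proof}

\section{Proof of Theorem~\ref{MA}: lower bound for the $L^q$-spectrum}\label{lower}

\begin{pro}\label{annealed}
For $q\in[0,\widetilde q_c)$,
$$\E\sum_{|u|=n}\rho(u)^q\le m^{-n\tau(q)+o(n)}.$$
Consequently $\tau_\rho(q)\ge\tau(q)$ almost surely on $\{\mu\ne0\}$.
\end{pro}
\begin{proof}
For $q>1$, use \eqref{range} and Proposition~\ref{pos} with $b_i=1$, so that $A=m^{-T(q)}$ and $B=m^{-\tau_\nu(q)}$. For $q=sh$ with $s,h\in[0,1]$, Jensen's inequality, the subadditivity of $t\mapsto t^s$ and the bound $\E Y^s\le1$ give
$$\E\rho(u)^q\le\big(\E\rho(u)^s\big)^h\le\Big(\sum_v\E Q(u,v)^s\Big)^h=\prod_{k=1}^na_{u_k}(s)^h.$$
The sum over $u\in I^n$ is $m^{n\Phi(s,h)}$. The last claim follows from Lemma~\ref{first}.
\end{proof}

\section{Proof of Theorem~\ref{MA}: upper bound and multifractal formalism}\label{upper}

\subsection{Comparison of two projections}

\begin{pro}\label{compare}
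Let $W'$ be given by \eqref{tilt}, with $D'>0$, and let $\rho'=\pi_*\mu'$. Almost surely on $\{\mu\ne0\}$, we have $\rho'\ne0$ and, for $\rho'$-almost every $x$,
$$\rho'(x_{|n})=m^{-nd+o(n)},\qquad\rho(x_{|n})\ge m^{-n\alpha+o(n)}.$$
\end{pro}
\begin{proof}
Lemma~\ref{cross} gives $\rho'\ne0$, and the first estimate is Theorem~\ref{DIM} for $W'$. For the second, consider
$$\xi_n(z)=\frac{\mu(z_{|n})}{\rho(x_{|n})}\cdot\frac{\rho'(x_{|n})}{\mu'(z_{|n})}.$$
Since $\sum_v\mu(u,v)=\rho(u)$, we have $\int\xi_n\,d\mu'\le\sum_u\rho'(u)=Y'$. By Lemma~\ref{first}, $\xi_n\le m^{o(n)}$ $\mu'$-almost everywhere. By Lemma~\ref{cross}, $\mu(z_{|n})=m^{-n\chi+o(n)}$ and $\mu'(z_{|n})=m^{-nD'+o(n)}$ for $\mu'$-almost every $z$. Hence $\rho(x_{|n})\ge m^{-n(\chi+d-D')+o(n)}$, and $\chi+d-D'=\chi-\gamma^+=\alpha$.
\end{proof}

\subsection{Regularity of $\tau$, and parts (1) and (2)}
Fix $q\in[0,\widetilde q_c)$ and an optimal pair given by Lemma~\ref{optimal}. For $r\in[0,\widetilde q_c)$,
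\begin{equation}\label{sum}
\sum_{|u|=n}\rho(u)^r\ge\int\frac{\rho(x_{|n})^r}{\rho'(x_{|n})}\,\rho'(dx).
\end{equation}
By Proposition~\ref{compare}, for every $\varepsilon>0$ the integrand multiplied by $m^{n(r\alpha-d+\varepsilon)}$ tends to infinity $\rho'$-almost everywhere. Fatou's lemma and Proposition~\ref{annealed} give, almost surely on $\{\mu\ne0\}$,
\begin{equation}\label{sandwich}
\tau(r)\le\liminf_n\tau_{\rho,n}(r)\le\limsup_n\tau_{\rho,n}(r)\le r\alpha-d=\tau(q)+\alpha(r-q).
\end{equation}

\smallskip
\emph{Concavity and differentiability.} By \eqref{sandwich}, the graph of $\tau$ lies below the line of slope $\alpha$ through $(q,\tau(q))$. As $q$ is arbitrary, $\tau$ is concave.

If $0<q<1$, write the minimising pair as $(q^\theta,q^{1-\theta})$ with $\theta\in[0,1]$. Then $\tau(r)\ge-\Phi(r^\theta,r^{1-\theta})$ on $(0,1)$, with equality at $q$. So $\tau$ lies between two smooth functions that agree at $q$, and $\tau'(q)=\alpha$.

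If $q=1$, then $W'=W$ and $\alpha=\min(D,H)$. We have $\tau\ge\max(T,\tau_\nu)$ to the left of $1$, and $\tau=\min(T,\tau_\nu)$ to the right. Both expressions equal $\alpha(r-1)+o(|r-1|)$ on their respective sides, so $\tau'(1)=\alpha$.

If $q=0$, concavity and continuity give $\tau'(0+)=\lim_{r\downarrow0}\tau'(r)$. This is the value of $\alpha$ at the limit pair, by the continuity of $\alpha$ in $(s,h)$.

On $(1,\widetilde q_c)$, $\tau$ is the minimum of two smooth functions. It is differentiable except where they cross transversally, and there its one-sided derivatives are $T'(q)$ and $\tau_\nu'(q)$.

In particular, every exponent in part (2) is the number $\alpha$ attached to an optimal pair of Lemma~\ref{optimal}.

\smallskip
\emph{Part (1).} Taking $r=q$ in \eqref{sandwich} gives $\tau_{\rho,n}(q)\to\tau(q)$. This holds almost surely for all rational $q\in[0,\widetilde q_c)$ at once, and then for all $q\in[0,\widetilde q_c)$ by concavity.

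Now let $q_c<\infty$ and $\tau_\nu(q_c)\ge T(q_c)$, and let $0<s<q_c\le r$. Comparing $\ell^r$ and $\ell^s$ norms gives $\tau_{\rho,n}(r)\ge\frac rs\tau_{\rho,n}(s)$. By \eqref{hone} and Lemma~\ref{cross} for the pair $(s,1)$, some $z$ satisfies $\rho(x_{|n})\ge\mu(z_{|n})=m^{-nT'(s)+o(n)}$. Hence, for all $r\ge q_c$,
$$r\,\tau(s)/s\le\liminf_n\tau_{\rho,n}(r)\le\limsup_n\tau_{\rho,n}(r)\le rT'(s).$$
As $s\uparrow q_c$ along a sequence, both ends tend to $rT(q_c)/q_c=rT'(q_c-)$.

\smallskip
\emph{Part (2).} By part (1), the integral in \eqref{sum} is at most $m^{-n\tau(r)+o(n)}$. For $r>0$, Lemma~\ref{first} and Proposition~\ref{compare} therefore give
$$\rho(x_{|n})\le m^{-n(d+\tau(r))/r+o(n)}\qquad\text{for $\rho'$-almost every }x.$$
If $q>0$, take $r=q$, so that $(d+\tau(r))/r=\alpha$. If $q=0$, then $d=-\tau(0)$ and $(d+\tau(r))/r\to\tau'(0+)=\alpha$ as $r\downarrow0$ along a sequence. In both cases we obtain the reverse of the inequality in Proposition~\ref{compare}. Thus $\rho'$ is carried by $E(\rho,\alpha)$. With \eqref{general},
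$$d\le\dim_HE(\rho,\alpha)\le\tau_\rho^*(\alpha)\le q\alpha-\tau(q)=d.$$
This proves (2).\qed

\subsection{Part (3)}
Let $\tau'(q+)<\alpha<\tau'(q-)$. Then $q>1$, $T(q)=\tau_\nu(q)=\tau(q)$, and $\alpha$ differs from both $T'(q)$ and $\tau_\nu'(q)$. By part (1) and the concavity of $\tau_\rho$,
$$\tau_\rho^*(\alpha)=\beta:=q\alpha-\tau(q).$$
Lemma~\ref{optimal}(2) gives $\beta>q\tau'(q+)-\tau(q)>0$. The functions $r\mapsto r\alpha-\tau_\nu(r)$ and $r\mapsto r\alpha-T(r)$ equal $\beta$ at $q$, with non-zero derivatives. So $\tau_\nu^*(\alpha)<\beta$, and we can fix $r\in(1,\widetilde q_c)$ with $r\alpha-T(r)<\beta$.

Let $\varepsilon,\delta>0$ and $t=\min(q,2)$. Take $u\in I^n$ and $i\in I$. On the $\F_n$-measurable event $\{\max_vQ(u,v)\ge m^{-n\varepsilon}\widetilde\rho(u)\}$, Minkowski's inequality in \eqref{Delta} and (M2) give
$$\E\big(|\Delta(u,i)|^r\,\big|\,\F_n\big)\le C\widetilde\rho(u)^r\le Cm^{nr\varepsilon}\sum_vQ(u,v)^r.$$
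On the complementary event, \eqref{MZ} gives
$$\E\big(|\Delta(u,i)|^q\,\big|\,\F_n\big)\le Cm^{-n(t-1)\varepsilon}\,\widetilde\rho(u)^q.$$
Let $\mathcal B_n$ be the set of words $ui\in I^{n+1}$ with $|\Delta(u,i)|>m^{-n(\alpha+\delta)}$. By Markov's inequality, the bound $\E\widetilde\rho(u)^q\le\E\rho(u)^q$ and Proposition~\ref{annealed},
$$\E\,\#\mathcal B_n\le m^{n(r\alpha-T(r)+r\delta+r\varepsilon)+o(n)}+m^{n(\beta+q\delta-(t-1)\varepsilon)+o(n)}.$$
Choose $\varepsilon$ and then $\delta$ so small that both rates are less than some $\beta'\in(0,\beta)$. Then $\sum_nm^{-n\beta'}\#\mathcal B_n<\infty$ almost surely. So the set $\mathcal B$ of those $x$ with $x_{|n+1}\in\mathcal B_n$ infinitely often has Hausdorff dimension at most $\beta'$.

If $x\in E(\rho,\alpha)\setminus\mathcal B$, then
$$\Big|\frac{X_{n+1}(x)}{X_n(x)}-1\Big|=\frac{|\Delta(x_{|n},x_{n+1})|}{p_{x_{n+1}}\,\rho(x_{|n})}\le m^{-n\delta+o(n)}.$$
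Hence $X_n(x)$ has a finite positive limit, and $x\in E(\nu,\alpha)$. By \eqref{general},
$$\dim_HE(\rho,\alpha)\le\max\big(\beta',\tau_\nu^*(\alpha)\big)<\beta.$$
This completes the proof of Theorem~\ref{MA}.\qed

\section{Moment estimates}\label{moments}

\subsection{Proof of Proposition~\ref{pos}}
We use Rosenthal's inequality \cite{Ro}: a finite sum $Z=\sum_v\xi_v$ of independent non-negative variables in $L^q$ satisfies
$$\E Z^q\le C\Big(\sum_v\E\xi_v^q+(\E Z)^q\Big),$$
where $C$ depends only on $q$. (It follows from
$$\E Z^q=\sum_v\E(\xi_vZ^{q-1})\le2^{q-1}\Big(\sum_v\E\xi_v^q+\E Z\,\E Z^{q-1}\Big)$$
and $\E Z^{q-1}\le(\E Z^q)^{1-1/q}$.)

Every $S_n$ is finite, by (M2). Let $u\in I^k$ and $u'\in I^n$. Apply the inequality to \eqref{branch}, conditionally on $\F_k$, and take expectations:
$$\E\rho(uu')^q\le C\,\E\rho(u')^q\prod_{\ell=1}^ka_{u_\ell}(q)+C\,\nu(u')^q\,\E\widetilde\rho(u)^q.$$
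Since $\E\widetilde\rho(u)^q\le\E\rho(u)^q$, multiplying by $b_ub_{u'}$ and summing gives
$$S_{k+n}\le CA^kS_n+CS_kB^n.$$
Fix $k\ge1$ with $CA^k\le M^k/2$. Then $s_n=S_n/M^n$ satisfies $s_{n+k}\le\frac12s_n+Cs_k$, so it is bounded.\qed

\subsection{Proof of Proposition~\ref{neg}}\label{negsec}
Fix $s=1+\delta\in(1,2]$ satisfying \eqref{Ls}, and let $g(x)=\PP(f(x)>1/2)$. Since $\rho=f\nu$ has mean $\nu$, we have $\E f(x)=1$ for $\nu$-almost every $x$. H\"older's inequality gives $\frac12\le(\E f(x)^s)^{1/s}g(x)^{\delta/s}$. Thus $g>0$ almost everywhere and $\int g^{-\delta}d\nu<\infty$.

For $x\in I^{\mathbb N}$, let $Z_n\ge1$ be the number of $v\in\Sigma_n$ such that, for every $k\le n$, the $k$-th factor of $Q(x_{|n},v)$ exceeds $cp_{x_k}$. Given $\F_n$, the variable $Z_{n+1}/Z_n$ is an average of copies of $M_{x_{n+1}}$. By the convexity of $t\mapsto t^{-\delta}$,
$$\E Z_n^{-\delta}\le\kappa^n,\qquad\text{where }\kappa=\max_{i\in I}\E M_i^{-\delta}<1.$$
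By \eqref{branch}, for $\nu$-almost every $x$ we have, almost surely,
$$f(x)=\sum_{v\in\Sigma_n}\frac{Q(x_{|n},v)}{\nu(x_{|n})}\,f^{(x_{|n},v)}(\sigma^nx).$$
At least $Z_n$ of the coefficients are $\ge c^n$. The variables they multiply are independent copies of $f(\sigma^nx)$, independent of $\F_n$. Using $e^{-t}\le t^{-\delta}$, we obtain
$$\PP\big(f(x)\le c^n/2\big)\le\E\big(1-g(\sigma^nx)\big)^{Z_n}\le g(\sigma^nx)^{-\delta}\kappa^n.$$
As $\nu$ is shift invariant, $\PP\otimes\nu\,(f\le c^n/2)=O(\kappa^n)$. So $f>0$ almost everywhere, and $\E\int f^{-\eta}d\nu<\infty$ for every $\eta>0$ with $\kappa c^{-\eta}<1$.\qed

\section{Final remarks}

The formula of \cite{DG,Fa} was not used above, and it is the case $q=0$ of Theorem~\ref{MA}. Part (1) gives the box dimension of $\operatorname{supp}\rho$, and the proof of part (2) provides a measure $\rho'$ of that dimension on this set. With $N_i=\#\{j:W_{i,j}>0\}$, we get, almost surely on $\{\mu\ne0\}$,
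$$\dim_H\operatorname{supp}\rho=\dim_B\operatorname{supp}\rho=\min_{0\le h\le1}\log\sum_{i\in I}(\E N_i)^h.$$

For the exponents in Theorem~\ref{MA}(3) we have proved only a strict upper bound. We do not determine the exact value of $\dim_HE(\rho,\alpha)$ there.

\end{document}
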